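# Normality and non-normality of paraboline varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Breuil–Ding proved that paraboline varieties are equidimensional and generically smooth. Breuil and Ding also constructed local models at generic de Rham points and left open whether these are normal. We prove that paraboline varieties are regular in codimension one at all such points. They are normal and Cohen–Macaulay there when there are two blocks, and more generally when no two consecutive steps are critical. In general the answer is negative: over every $p$-adic field there are paraboline varieties that are neither normal nor Cohen–Macaulay at a generic potentially crystalline point.

## 1. Introduction

### 1.1. Setting

Let $K/\mathbb Q_p$ be finite and let $C$ be a sufficiently large finite coefficient field. Let $\mathfrak X_{\bar\rho}$ be the rigid framed deformation space of $\bar\rho:G_K\to \mathrm{GL}_n(k_C)$. Fix:

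- an ordered partition $\underline n=(n_1,\dots,n_l)$ of $n$, whose parts we call *blocks*;
- for each $i$, an unramified-twist class $\Omega_i$ of irreducible $n_i$-dimensional Weil representations;
- for each $i$ and each $\tau:K\hookrightarrow C$, a set $\mathbf h_{i,\tau}$ of $n_i$ integers.

A *parameter* is a tuple $(\mathtt r_i,\chi_i)_i$, where $\mathtt r_i\in\Omega_i$ and $\chi_i$ is a continuous character of $K^\times$ trivial on a fixed uniformizer. We use "generic" in the sense of [BD]. A parameter is generic, for example, if all $\chi_i=1$ and the $\mathtt r_i$ have pairwise disjoint inertial types.

Let $Y^\circ$ be the set of points $(\rho,(\mathtt r_i,\chi_i)_i)$ with $\rho\in\mathfrak X_{\bar\rho}$ and generic parameter that have the following property. The module $D_{\rm rig}(\rho)$ has a filtration whose $i$-th graded piece, twisted by $\chi_i^{-1}$, is de Rham with Weil–Deligne representation $\mathtt r_i$ and Hodge–Tate weights $\mathbf h_i$.

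The *paraboline variety* $Y$ is the reduced Zariski closure of $Y^\circ$. It is $X_{\Omega,\mathbf h}(\bar\rho)$ in [BD] and $Y_{\rm par}(\bar\rho)$ in [Hu]. The two are identified at the end of [Hu, §3].

Call $x\in Y$ a *generic de Rham point* if its parameter is generic and $\rho$ is de Rham with distinct $\tau$-Hodge–Tate weights for every $\tau$. Such a point need not lie in $Y^\circ$. Its $\tau$-weights form the disjoint union of the sets $\mathbf h_{i,\tau}+\mathrm{wt}_\tau(\chi_i)$, so $x$ assigns each weight to a block. The filtration of $D_{\rm rig}(\rho)[1/t]$ attached to $x$ gives a partial flag $F_\tau$ of type $\underline n$ in $D_{\rm dR}(\rho)_\tau$.

For $1\le i<l$, call step $i$ *$\tau$-critical* if the Hodge–Tate weights of $F_{\tau,i}$ differ from those assigned to the blocks $1,\dots,i$. Cutting the list of blocks at all steps that are not $\tau$-critical divides it into *$\tau$-segments*. At points of $Y^\circ$ every segment is a single block.

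### 1.2. Known results

- Huang [Hu, Theorems 1.1 and 1.2] and Breuil–Ding [BD, Theorem 1.6] proved that $Y$ is equidimensional of dimension $n^2+[K:\mathbb Q_p](\frac{n(n-1)}2+l)$, and that $Y^\circ$ is open and smooth. Huang also constructed a proper birational map $\Xi:X_{\rm par}\to Y$ from a refined variety, which is an isomorphism over $Y^\circ$.
- If all $n_i=1$, then $Y$ is the trianguline variety. Breuil–Hellmann–Schraen [BHS], using Bezrukavnikov–Riche [BR], proved that it is normal and Cohen–Macaulay at generic de Rham points.
- For general $\underline n$, Breuil–Ding constructed local models $X_w$ and proved that $Y$ is unibranch at generic de Rham points [BD, Theorems 1.8 and 1.9]. They write: "When $P\neq B$, the geometry of $X_w$ appears seriously more difficult and we don't know if $X_w$ is normal."

Later work treats Steinberg points [He], companion points of the trianguline variety [Q], and trianguline varieties for reductive groups [CMQ]. To my knowledge the normality question has remained open.

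### 1.3. New results

**Theorem A.** *Let $x$ be a generic de Rham point of $Y$.*

1. *The ring $\mathcal O_{Y,x}$ is regular in codimension one.*
2. *Suppose that, for every $\tau$, each $\tau$-segment either has at most two blocks or has only blocks of size one. Then $\mathcal O_{Y,x}$ is normal and Cohen–Macaulay.*

*In particular, if $l=2$, then $Y$ is normal and Cohen–Macaulay at every generic de Rham point.*

By Zariski's main theorem, (1) also sharpens Huang's comparison theorem: near $x$, the map $\Xi$ is an isomorphism outside a subset of $Y$ of codimension at least two.

Our main result is that the hypothesis in (2) cannot be removed. Consider the following condition on $\underline n$.

> **(H)** There are indices $i_1<i_2<i_3<i_4$ with all $n_{i_a}\ge7$, and the blocks before $i_1$ can be divided into four groups, each of total size at least $7$.

It holds whenever eight blocks have size at least $7$. It also holds for $(1^{28},7,7,7,7)$.

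**Theorem B.** *Let $K/\mathbb Q_p$ be any finite extension and let $\underline n$ satisfy (H). There exist $C,\bar\rho,\Omega,\mathbf h$ and a generic de Rham point $x\in Y$, with $\rho$ potentially crystalline, such that $\mathcal O_{Y,x}$ fails Serre's condition $S_2$. In particular, $Y$ is neither normal nor Cohen–Macaulay at $x$, and the same is true of its local model $X_w$.*

Thus the answer to the question of Breuil and Ding is negative for $\mathrm{GL}_{56}$. We do not decide normality for all the remaining partitions, nor for the refined variety $X_{\rm par}$.

### 1.4. Method

Theorem A reduces to two blocks, where we apply a theorem of Brion on spherical varieties. For Theorem B we construct an arrangement of linear subspaces whose coordinate ring $R$ is not reflexive over a polynomial ring (§3). We then realize $R$ as a direct summand of a ring of functions on a smooth chart of the local model (§4).

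Several ideas are borrowed. The chart is modelled on the Beilinson–Drinfeld Grassmannian as used in [MV]. The ring $R$ and its deformation are suggested by the description of equivariant cohomology rings of Springer fibres by arrangements [GM]. The arcs in §3 are Temperley–Lieb cup diagrams, and the last step of §3 is in the spirit of Hironaka's lemma. The proofs in §§3–4 use none of these theories.

## 2. The local models

In §§2–4 we work over $k=\mathbb C$. The local models are defined over $\mathbb Q$, and the properties we consider are insensitive to extension of a ground field of characteristic zero. It is convenient to allow $n_i=0$; an empty block just multiplies the varieties below by $\mathbb A^1$.

Let $V=k^n$. Let $\mathcal X$ be the reduced variety of tuples $(F,E,\psi,z)$, where $F$ is a flag with $\dim F_i/F_{i-1}=n_i$, $E$ is a complete flag, $\psi\in\operatorname{End}V$, $z\in\mathbb A^l$, and
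$$\psi E_j\subset E_j,\qquad (\psi-z_i)F_i\subset F_{i-1}.$$
This is the reduced fibre product $\tilde{\mathfrak g}_P\times_{\mathfrak g}\tilde{\mathfrak g}$ of [BD].

Relative positions of $(F,E)$ are indexed by words $c=c_1\cdots c_n$ in which the letter $i$ occurs $n_i$ times. The pair has position $c$ if
$$\dim(F_i\cap E_j)=d_c(i,j):=\#\{b\le j:c_b\le i\}\quad\text{for all }i,j.$$
Equivalently, there is a basis with $E_j=\langle e_b:b\le j\rangle$ and $F_i=\langle e_b:c_b\le i\rangle$. These pairs form a $\mathrm{GL}(V)$-orbit of dimension $\binom n2+\#\{a<b:c_a>c_b\}$.

In such a basis $\psi$ is upper triangular with diagonal $(z_{c_j})_j$. For $a<b$, its $(a,b)$ entry is arbitrary if $c_a<c_b$ and zero otherwise. So the stratum of $\mathcal X$ with position $c$ is irreducible, and all its fibres over $\mathbb A^l$ have dimension $\binom n2+\sum_{i<i'}n_in_{i'}$. This number does not depend on $c$.

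Let $\mathcal X_c$ be the closure of this stratum. The $\mathcal X_c$ are the irreducible components of $\mathcal X$. The dimension count gives:

**Lemma 2.1.** *The preimage in $\mathcal X_c$ of a closed subset of $\mathbb A^l$ of codimension at least two has codimension at least two.* ∎

Everywhere on $\mathcal X_c$, the operator $\psi$ acts on $E_j/E_{j-1}$ by $z_{c_j}$. Over the locus where the $z_i$ are distinct, $\psi$ is semisimple and this property characterizes $\mathcal X_c$. We denote this dense open part by $\mathcal X_c^\circ$.

Let $\mathcal Y_c\subset\mathcal X_c$ be the fibre over the standard flag $E$, so that $\mathcal X_c=\mathrm{GL}_n\times^B\mathcal Y_c$. For a set $J$ of letters, let $c|J$ be the subword formed by those letters. Two pointed varieties are *smoothly equivalent* if they are linked by a chain of smooth pointed morphisms.

**Lemma 2.2.** *Let $y=(F,E,\psi,z)\in\mathcal X_c$ and $\{1,\dots,l\}=J\sqcup J'$.*

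*(a) If $z_a\ne z_b$ for all $a\in J$ and $b\in J'$, then $(\mathcal X_c,y)$ is smoothly equivalent to $\mathcal X_{c|J}\times\mathcal X_{c|J'}$ at a point with the same $z$.*

*(b) The same holds if $J=\{1,\dots,i\}$ and $\dim(F_i\cap E_j)=d_c(i,j)$ for all $j$. The point is then given by the data induced on $F_i$ and $V/F_i$.*

*(c) Let $c'$ be obtained by appending letters to the end of $c$. If $\mathcal X_{c'}$ is normal, so is $\mathcal X_c$.*

*Proof.* Suppose a variety maps equivariantly to a homogeneous space. Then the fibre is reduced, it is smoothly equivalent to the total space, and it meets every invariant dense open set in a dense subset. We use this in (a) and (b).

(a) Work on the open set where the inequalities hold. There $V$ is the direct sum of the subbundles $\ker\prod_{a\in J}(\psi-z_a)$ and $\ker\prod_{b\in J'}(\psi-z_b)$. Both flags split accordingly, and $c_j$ determines which summand contributes $E_j/E_{j-1}$.

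Map to the homogeneous space of such decompositions of $V$. Over distinct $z_i$, the fibre is identified with the corresponding open part of $\mathcal X_{c|J}^\circ\times\mathcal X^\circ_{c|J'}$. Taking closures identifies the whole fibre with an open subset of $\mathcal X_{c|J}\times\mathcal X_{c|J'}$.

(b) On $\mathcal X_c$ we have $\dim(F_i\cap E_j)\ge d_c(i,j)$, so the equalities define an open subset. It maps to a single orbit of pairs $(F_i,E)$. Fix such a pair and a splitting $V=F_i\oplus V'$ compatible with $E$.

The off-diagonal block of $\psi$ is an arbitrary element of the fixed vector space $\mathfrak u$ of maps $V'\to F_i$ that preserve $E$. Hence the fibre is $\mathcal Y_{c|J}\times\mathcal Y_{c|J'}\times\mathfrak u$. This is clear over distinct $z_i$ and follows in general by taking closures.

(c) It suffices to append one letter $i$. On $\mathcal Y_{c'}$ we have $F_{i-1}\subset E_n$. On the open set where $F_i\not\subset E_n$, restricting all the data to $E_n$ gives a morphism to $\mathcal Y_c$. It has a section: add a basis vector with eigenvalue $z_i$, and adjoin it to $F_a$ for $a\ge i$. Both maps land in the stated components, as one checks over distinct $z_a$.

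If the source is normal, the restriction morphism factors through the normalization of $\mathcal Y_c$. The normalization map then has a section, so it is an isomorphism. ∎

We use the following theorem of Brion [Br, §3; for the types of edges see §1].

> Let $G$ be a connected reductive group without factors of type $G_2,F_4,E_8$, and let $Z$ be the closure of a Borel orbit in a spherical $G$-variety. Suppose every oriented path starting at $Z$ in the graph of the weak order has only simple edges. Then $Z$ has rational singularities.

If an edge labelled by a minimal parabolic $P_\alpha$ is double, then the stabilizer in $P_\alpha$ of a general point of its source maps onto the normalizer of a maximal torus in $\mathrm{PGL}_2$.

**Proposition 2.3.** *If $l\le2$, then $\mathcal X_c$ has rational singularities. In particular it is normal and Cohen–Macaulay.*

*Proof.* With one nonempty block, $\mathcal X_c$ is smooth. Otherwise consider
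$$\mathcal Z=\{(F_1,\psi,s):\ \psi F_1=0,\ (\psi-s)V\subset F_1\},$$
a vector bundle over a Grassmannian. The group $G=\mathrm{GL}_n\times\mathbb G_m$ acts on it, with $\mathbb G_m$ scaling $(\psi,s)$.

The open set $s\ne0$ is the $G$-orbit $\mathrm{GL}_n/(\mathrm{GL}_{n_1}\times\mathrm{GL}_{n_2})\times\mathbb G_m$. Its first factor is a symmetric space, so $\mathcal Z$ is spherical. Subtracting $z_1$ from $\psi$ identifies $\mathcal Y_c$ with $\mathbb A^1\times Z$, where $Z$ is the closure of a $(B\times\mathbb G_m)$-orbit lying in this open $G$-orbit.

The stabilizer in $P_\alpha$ of a point of the open $G$-orbit consists of the invertible matrices that commute with $\psi$ and preserve a partial flag. It is the unit group of a finite-dimensional algebra, hence connected. So no path starting at $Z$ has a double edge, and Brion's theorem applies. ∎

**Corollary 2.4.** *Every $\mathcal X_c$ is regular in codimension one.*

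*Proof.* By Lemma 2.2(a) and Proposition 2.3, $\mathcal X_c$ is normal wherever no three of the $z_i$ coincide. The complement has codimension at least two by Lemma 2.1. ∎

## 3. A non-reflexive arrangement

Let $S=k[\zeta_1,\dots,\zeta_4]$. Put
$$A_1=\{1,3,6\},\quad A_2=\{2,4,5,7\},\quad A_3=\{1,4,5\},\quad A_4=\{2,3,6,7\},$$
and $r_i(j)=\#(A_i\cap\{1,\dots,j\})$.

Call $f\in\{1,2,3,4\}^7$ *admissible* if, for all $i$ and $j$, the letter $i$ occurs at most $r_i(j)$ times among $f_1,\dots,f_j$. Let $\mathcal W$ be the set of admissible words. Define the algebra of $S$-valued functions on $\mathcal W$
$$R=S[x_1,\dots,x_7]\subset S^{\mathcal W},\qquad x_j(f)=\zeta_{f_j}.$$

For a finitely generated torsion-free module $M$ over a polynomial ring, write $M^{\vee\vee}=\bigcap_{\operatorname{ht}\mathfrak p=1}M_{\mathfrak p}$ for its reflexive hull.

**Proposition 3.1.** *As an $S$-module, $R\ne R^{\vee\vee}$.*

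We prove this by deforming $R$. Put $\hat S=S[\hbar]$ and $m_j(f)=\#\{b<j:f_b=f_j\}$, and define
$$\hat R=\hat S[\hat x_1,\dots,\hat x_7]\subset\hat S^{\mathcal W},\qquad \hat x_j(f)=\zeta_{f_j}+\hbar\,m_j(f).$$
Setting $\hbar=0$ maps $\hat R$ onto $R$. The hull $\hat R^{\vee\vee}$ is taken over $\hat S$ and is contained in $\hat S^{\mathcal W}$.

**Lemma 3.2.** $\hat R\ne\hat R^{\vee\vee}$.

*Proof.* We first find the admissible words with
$$(m_1,\dots,m_7)=(0,0,1,1,2,2,3).$$
Such a word uses exactly two letters. Each of them occurs once in each pair of positions $(1,2)$, $(3,4)$, $(5,6)$.

The letter $i=f_{2j-1}$ occurs $j$ times in the first $2j-1$ positions, so $r_i(2j-1)\ge j$. This says
$$f_1\in\{1,3\},\quad f_3\in\{1,4\},\quad f_5\in\{2,3\},\quad f_7\in\{2,4\}.$$
The only pairs of letters meeting all four sets are $\{1,2\}$ and $\{3,4\}$. Hence the only possible words are
$$f^+=1212212,\qquad f^-=3443344.$$
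Both are admissible, since each of their letters $i$ occupies exactly the positions $A_i$.

For every other $h\in\mathcal W$, choose $j(h)$ with $m_{j(h)}(h)\ne m_{j(h)}(f^+)$. Put
$$g=\prod_{h\ne f^\pm}\bigl(\hat x_{j(h)}-\hat x_{j(h)}(h)\bigr)\in\hat R.$$
This function vanishes outside $\{f^+,f^-\}$. The polynomial $g(f^+)$ is nonzero at the point $(\zeta,\hbar)=(0,1)$.

Let $\theta$ be the function equal to $g(f^+)$ at $f^+$ and to zero elsewhere. Then
$$(\zeta_1-\zeta_3)\theta=g\cdot(\hat x_1-\zeta_3),\qquad(\zeta_2-\zeta_4)\theta=g\cdot(\hat x_2-\zeta_4).$$
No height-one prime contains both $\zeta_1-\zeta_3$ and $\zeta_2-\zeta_4$, so $\theta\in\hat R^{\vee\vee}$.

For every element of $\hat R$, the values at $f^+$ and $f^-$ agree at $(\zeta,\hbar)=(0,1)$. This fails for $\theta$, so $\theta\notin\hat R$. ∎

To pass from $\hat R$ to $R$ we must control what happens when two of the $\zeta_i$ coincide. This is a problem about walks.

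A *walk* of length $m$ is a sequence $u=(u_0=0,u_1,\dots,u_m)$ with steps $\epsilon_j=u_j-u_{j-1}\in\{\pm1\}$. Fix $0\ne s\in S$, and define functions on walks by
$$\hat y_j=\epsilon_j(s+\hbar u_{j-1}),\qquad y_j=\epsilon_js.$$

**Lemma 3.3.** *Let $\mathcal P$ be the set of walks satisfying given bounds $\alpha_t\le u_t\le\beta_t$ for all $t$. There are linear forms $\hat\lambda_u$ $(u\in\mathcal P)$ on functions on $\mathcal P$, with coefficients in $\hat S[(s+\hbar i)^{-1}:i\in\mathbb Z]$, that have the following properties. Here $\lambda_u$ denotes the specialization of $\hat\lambda_u$ at $\hbar=0$.*

*(i) Each $\hat\lambda_u$ maps $\hat S[\hat y_1,\dots,\hat y_m]$ into $\hat S$.*

*(ii) If $\phi:\mathcal P\to S$ satisfies $\lambda_u(\phi)\in S$ for all $u\in\mathcal P$, then $\phi\in S[y_1,\dots,y_m]$.*

*Proof.* **Step 1: two difference operators.** Call a function on all walks of a given length *polynomial* if it is a polynomial in the $\hat y_j$ over $\hat S$. Put $\xi_j=s+\hbar u_j$. Since
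$$\xi_j^2=\xi_{j-1}^2+2\hbar\hat y_j+\hbar^2,$$
every $\xi_j^2$ is polynomial.

Given a walk $v$ and a sign $\eta$, form a longer walk $v^\eta$ in one of two ways:

- insert the steps $(\eta,-\eta)$ after time $j$;
- append the step $\eta$, in which case $j$ denotes the length of $v$.

In the first case the new $\hat y$-coordinates are $\eta\xi_j$ and $-\eta\xi_j-\hbar$. In the second the new coordinate is $\eta\xi_j$. The other coordinates are those of $v$. So if $\phi$ is polynomial, then so is
$$v\longmapsto\frac{\phi(v^+)-\phi(v^-)}{\xi_j(v)},\tag{1}$$
because it is a polynomial in $\xi_j^2$ and the $\hat y$-coordinates of $v$.

**Step 2: arcs.** Let $u\in\mathcal P$ and let $j$ be an up-step. Its *arc* is the interval of steps from $j$ to the first $j'>j$ with $u_{j'}=u_{j-1}$. The *ends* of the arc are $j$ and $j'$. If there is no such $j'$, the arc runs to the end of the walk; it is then called *open*, and its only end is $j$.

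Any two arcs are nested or disjoint. Call an arc *flippable* if its mirror image respects the lower bounds, that is,
$$2u_{j-1}-u_t\ge\alpha_t\quad\text{for all $t$ in the arc.}$$
An arc inside a flippable arc is flippable. Every step inside a flippable arc is an end of a flippable arc. Call the remaining steps *free*.

Let $I(u)$ be the set of initial steps of flippable arcs. It determines these arcs, as follows. Read from left to right. A step in $I(u)$ opens an arc. Any other step closes the most recent unclosed arc if there is one, and is free otherwise.

**Step 3: the map $u\mapsto I(u)$ is injective.** Suppose that $I(u)=I(u')$ and $u\ne u'$. The two walks have the same flippable arcs and agree on all steps that are not free. Say that at their first difference $u$ goes up and $u'$ goes down.

Let $j'$ be the first later free step at which $u$ goes down, or $j'=m+1$ if there is none. Let $j$ be the last free step before $j'$. Then $j$ is an up-step of $u$, and $u'_j\le u_j-2$.

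The steps strictly between $j$ and $j'$ are covered by flippable arcs common to both walks. So for $j\le t<j'$ we have
$$u_t=u_j+d_t,\qquad u'_t=u'_j+d_t,\qquad d_t\ge0,\qquad u'_j-d_t\ge\alpha_t.$$
The last inequality holds because $u'\in\mathcal P$ and these arcs are flippable in $u'$.

Thus the arc of $u$ starting at $j$ ends at $j'$ or is open, and for $j\le t<j'$,
$$2u_{j-1}-u_t=u_j-2-d_t\ge u'_j-d_t\ge\alpha_t.$$
At a closing step the mirror image agrees with $u$. So this arc is flippable, which contradicts the freeness of $j$.

**Step 4: the forms.** For $\eta\in\{\pm1\}^{I(u)}$, let $u^\eta$ be the walk obtained as follows. For each flippable arc, replace its initial step $j$ by $\eta_j$, and its closing step, if there is one, by $-\eta_j$.

On each maximal flippable arc, $u^\eta$ lies between $u$ and its mirror image. Elsewhere it equals $u$. Hence $u^\eta\in\mathcal P$.

Apply the operators (1) once for each flippable arc. First remove the closed arcs, innermost first, and then remove the open arcs, from right to left. Finally evaluate at the walk formed by the free steps of $u$. This defines $\hat\lambda_u$.

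It is a linear combination of the values at the walks $u^\eta$, with coefficients of the required form. It satisfies (i) by Step 1. At $\hbar=0$ it becomes
$$\lambda_u(\phi)=s^{-|I(u)|}\sum_\eta\Bigl(\prod_j\eta_j\Bigr)\phi(u^\eta).$$

**Step 5: triangularity.** For $J\subset\{1,\dots,m\}$ put $y_J=\prod_{j\in J}y_j$. Then $\lambda_u(y_J)=0$ unless $J$ contains exactly one end of each flippable arc of $u$. In that case
$$\lambda_u(y_J)=\pm2^{|I(u)|}s^{|J|-|I(u)|}.$$

Order $\mathcal P$ first by $|I(u)|$ and then by the sum of the elements of $I(u)$. By Step 3, the matrix $\bigl(\lambda_u(y_{I(u')})\bigr)_{u,u'}$ is triangular. Its entries lie in $S$ and its diagonal entries are nonzero constants. So it is invertible over $S$.

The $y_{I(u')}$ are therefore a basis of the functions on $\mathcal P$ over $\operatorname{Frac}S$. A function $\phi$ as in (ii) has all its coordinates in $S$. ∎

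**Lemma 3.4.** *Setting $\hbar=0$ maps $\hat R^{\vee\vee}$ into $R^{\vee\vee}$.*

*Proof.* Let $\hat\phi\in\hat R^{\vee\vee}$, let $\phi$ be its specialization, and let $\mathfrak p\subset S$ be a height-one prime. Divide $\mathcal W$ into classes according to the values of the $x_j$ modulo $\mathfrak p$.

Evaluations at words in different classes have comaximal kernels in $R_{\mathfrak p}$. So $R_{\mathfrak p}$ is the product of its restrictions to the classes, and we may treat each class separately. A class with one element imposes no condition.

A class with more than one element occurs only if $\mathfrak p=(s)$ with $s=\zeta_a-\zeta_b$. It consists of the admissible words that have letters in $\{a,b\}$ at a fixed set of positions and fixed letters elsewhere. Read $a$ as an up-step and $b$ as a down-step. The class becomes a set $\mathcal P$ as in Lemma 3.3.

If $\nu$ is the $j$-th of these positions, then on this class
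$$2\hat x_\nu=\zeta_a+\zeta_b+\hbar(j-1)+\hat y_j.$$
The remaining $\hat x_\nu$ are constant on the class. So $\hat R$ restricts to $\hat S[\hat y]$, and $R$ restricts to $S[y]$.

By Lemma 3.3(i), each $\hat\lambda_u$ maps $\hat R$ into $\hat S$. Since $\hat S$ is normal, it also maps $\hat R^{\vee\vee}$ into $\hat S$. Setting $\hbar=0$ gives $\lambda_u(\phi)\in S$ for all $u$. By Lemma 3.3(ii), the restriction of $\phi$ lies in $S[y]$. Hence $\phi\in R_{\mathfrak p}$. ∎

*Proof of Proposition 3.1.* Suppose that $R=R^{\vee\vee}$, and let $\hat\phi\in\hat R^{\vee\vee}$. By Lemma 3.4 we can write $\hat\phi=\hat r+\hbar\hat\phi'$ with $\hat r\in\hat R$ and $\hat\phi'\in\hat S^{\mathcal W}$.

Clearly $\hat\phi'\in\hat R_{\mathfrak q}$ for every height-one prime $\mathfrak q\ne(\hbar)$. The $\hat x_j$ separate the words modulo $\hbar$, so $\hat R_{(\hbar)}=\hat S_{(\hbar)}^{\mathcal W}$. Thus $\hat\phi'\in\hat R^{\vee\vee}$.

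Give all variables degree one. The finitely generated graded module $M=\hat R^{\vee\vee}/\hat R$ satisfies $M=\hbar M$, so $M=0$. This contradicts Lemma 3.2. ∎

## 4. A non-normal local model

**Theorem 4.1.** *If $\underline n$ satisfies (H), then some $\mathcal X_c$ is not normal.*

*Proof.* By Lemma 2.2(c) we may decrease the block sizes. So assume that
$$\underline n=(n_1,\dots,n_q,7,7,7,7),$$
and that there is a map $\pi:\{1,\dots,q\}\to\{1,2,3,4\}$ with $\sum_{\pi(a)=i}n_a=7$ for each $i$. Then $n=56$.

Put $P(t)=\prod_{i=1}^4(t-\zeta_i)$ and $P_i(t)=\prod_{b>i}(t-\zeta_b)$. For an $S$-algebra $A$, put $\Lambda_A=A[t]/(P)$. If $Q$ is a monic divisor of $P$, then $Q\Lambda_A$ is a free direct summand of the $A$-module $\Lambda_A$, of rank $4-\deg Q$.

**Step 1: the word $c$.** Identify $A^{56}$ with $\Lambda_A^{14}$ by means of the basis $t^de_j$, where $0\le d\le3$ and $1\le j\le14$. Define
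$$\psi=t,\qquad E_{4(j-1)+i}=\bigoplus_{b<j}\Lambda_Ae_b\oplus P_i\Lambda_Ae_j,\qquad z_a=\zeta_{\pi(a)}\ \ (a\le q),\qquad z_{q+i}=\zeta_i.\tag{2}$$

Take $A=k$ with the $\zeta_i$ distinct. Then $V$ is the sum of four eigenspaces $V_i=k^{14}$, and $E_{4j}\cap V_i=k^j$. To give a flag $F$ completing (2) to a point of $\mathcal X$ is to give, for each $i$, a seven-dimensional subspace $L_i=F_q\cap V_i$ and a partial flag in $L_i$ of type $(n_a)_{\pi(a)=i}$.

Let $\mathcal N\subset\mathcal X$ be the set of points obtained in this way, for varying distinct $\zeta_i$, such that
$$\dim k^j/(L_i\cap k^j)\le r_i(j)\qquad(1\le i\le4,\ 1\le j\le7).\tag{3}$$
The increments of $r_i$ are $0$ or $1$. So for each $i$ these inequalities define a Schubert variety in $\mathrm{Gr}(7,14)$, and they are equalities at its general point.

Thus $\mathcal N$ is irreducible. Let $c$ be the relative position at its general point. Then $\mathcal N\subset\mathcal X_c$, and
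$$\text{the letter $q+i$ occurs exactly $r_i(j)$ times among $c_1,\dots,c_{4j}$}\qquad(j\le7).\tag{4}$$

**Step 2: a smooth chart.** Over $\mathcal X_c$ consider the vector bundle of tuples $(v_1,\dots,v_7,w_1,\dots,w_7)$ with $v_j\in E_{4j}$ and $w_j\in V$. Let $\mathcal U$ be the open subset where the $28$ vectors $\psi^dw_j$, $0\le d\le3$, give a basis of $V/F_q$. Regard $\mathcal U$ as an $S$-scheme through $\zeta_i=z_{q+i}$.

The polynomial $P(\psi)$ kills $V/F_q$. So on $\mathcal U$ the $w_j$ are a basis of $V/F_q$ over $\Lambda_{\mathcal O_{\mathcal U}}$. The class of $v_j$ is then a column vector $a_j\in\Lambda_{\mathcal O(\mathcal U)}^7$. For $f\in\{1,2,3,4\}^7$ define
$$\Delta_f=\det\bigl(a_1(\zeta_{f_1}),\dots,a_7(\zeta_{f_7})\bigr)\in\mathcal O(\mathcal U).$$

Over $\mathcal X_c^\circ$, the vector $a_b(\zeta_i)$ gives the coordinates of the component of $v_b$ in the $\zeta_i$-eigenspace of $\psi$. By (4), the vectors $a_1(\zeta_i),\dots,a_j(\zeta_i)$ span a space of dimension at most $r_i(j)$. By density,
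$$\Delta_f=0\quad\text{if $f$ is not admissible.}\tag{5}$$

**Step 3: a linear map $\Phi:R\to\mathcal O(\mathcal U)$.** For $\phi\in S^{\mathcal W}$ define the rational function
$$\Phi(\phi)=\sum_{f\in\mathcal W}\frac{\phi(f)\,\Delta_f}{P'(\zeta_{f_1})\cdots P'(\zeta_{f_7})}.$$
The map $\Phi$ is $S$-linear.

For $a\in\Lambda_A$ and $d\ge0$, let $\ell_d(a)\in A$ be the coefficient of $t^3$ in the representative of $t^da$ of degree at most three. Lagrange interpolation gives
$$\ell_d(a)=\sum_{i=1}^4\frac{\zeta_i^d\,a(\zeta_i)}{P'(\zeta_i)}$$
wherever the $\zeta_i$ are distinct. Apply $\ell_d$ to vectors coordinatewise. By (5) and multilinearity of the determinant,
$$\Phi(x_1^{d_1}\cdots x_7^{d_7})=\det\bigl(\ell_{d_1}(a_1),\dots,\ell_{d_7}(a_7)\bigr).$$
The right side is regular on $\mathcal U$. Hence $\Phi(R)\subset\mathcal O(\mathcal U)$.

**Step 4: a left inverse of $\Phi$.** We construct an $S$-morphism $\sigma:\operatorname{Spec}R\to\mathcal U$. Take $A=R$ in (2). Since $P(x_j)=0$ in $R$, there is a polynomial $\gamma_j\in R[t]$ with $P=(t-x_j)\gamma_j$. For $1\le j\le7$ put
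$$e'_j=e_j-\gamma_je_{7+j},\qquad v_j=e_j,\qquad w_j=e_{7+j}.$$

Choose subsets $B_a\subset\{1,\dots,7\}$ of size $n_a$ such that, for each $i$, the $B_a$ with $\pi(a)=i$ partition $\{1,\dots,7\}$. Define
$$F_a=\bigoplus_{j=1}^7\Bigl(\prod_{a<b\le q,\ j\in B_b}(t-\zeta_{\pi(b)})\Bigr)\Lambda_Re'_j\quad(a\le q),\qquad F_{q+i}=F_q+P_i\Lambda_R^{14}.$$
The $e'_j$ and $w_j$ together form a $\Lambda_R$-basis. So $F$ is a flag of direct summands of type $\underline n$, and $(\psi-z_a)F_a\subset F_{a-1}$ for all $a$. The $w_j$ form a $\Lambda_R$-basis modulo $F_q$, and $v_j\equiv\gamma_jw_j$ modulo $F_q$.

The reduced scheme $\operatorname{Spec}R$ is a union of copies of $\mathbb A^4$ indexed by $f\in\mathcal W$. On the component $f$,
$$\gamma_j(\zeta_i)=\begin{cases}P'(\zeta_i)&\text{if }i=f_j,\\0&\text{otherwise.}\end{cases}\tag{6}$$
At a point of this component with distinct $\zeta_i$, it follows that for $j\le 7$
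$$\dim k^j/(L_i\cap k^j)=\#\{b\le j:f_b=i\}\le r_i(j).$$
So (3) holds, and a dense subset of $\operatorname{Spec}R$ maps into $\mathcal N\subset\mathcal X_c$. Therefore our data define a morphism $\sigma:\operatorname{Spec}R\to\mathcal U$.

By (6), on the component $f$ the function $\sigma^*\Delta_{h}$ equals $\prod_jP'(\zeta_{f_j})$ if $h=f$, and is zero otherwise. Thus
$$\sigma^*\Phi(\phi)=\phi\qquad\text{for all }\phi\in R.\tag{7}$$

**Step 5: conclusion.** Suppose that $\mathcal X_c$ is normal. Then so is $\mathcal U$. Let $\phi\in R^{\vee\vee}$, and put $\mathfrak a=\{g\in S:g\phi\in R\}$. No height-one prime contains $\mathfrak a$.

For $0\ne g\in\mathfrak a$ we have $\Phi(\phi)=\Phi(g\phi)/g$. So $\Phi(\phi)$ is regular outside the preimage of the zero set of $\mathfrak a$. By Lemma 2.1 this preimage has codimension at least two in $\mathcal U$. By normality, $\Phi(\phi)\in\mathcal O(\mathcal U)$.

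Now (7) gives $g\,\sigma^*\Phi(\phi)=g\phi$, so $\phi=\sigma^*\Phi(\phi)\in R$. Hence $R=R^{\vee\vee}$, which contradicts Proposition 3.1. ∎

Call a point of $\mathcal X$ *central* if $\psi=0$, $z=0$ and $F_i=E_{n_1+\cdots+n_i}$ for all $i$.

**Corollary 4.2.** *For $c$ as in Theorem 4.1, the local ring of $\mathcal X_c$ at a central point fails $S_2$.*

*Proof.* The non-normal locus is closed and nonempty. It is stable under $\mathrm{GL}_n$ and under scaling of $(\psi,z)$. So it contains a point with $(\psi,z)=0$, and hence the closure of the orbit of that point. This closure contains the unique closed orbit of pairs of flags, which is the set of central points. By Corollary 2.4 and Serre's criterion, $S_2$ fails there. ∎

## 5. Proofs of Theorems A and B

Let $x$ be a generic de Rham point. Index the Hodge flag $E_\tau$ of $D_{\rm dR}(\rho)_\tau$ by dimension. Let $c_\tau(x)$ be the word whose $j$-th letter is the block to which $x$ assigns the weight of $E_{\tau,j}/E_{\tau,j-1}$. Then step $i$ is not $\tau$-critical exactly when $\dim(F_{\tau,i}\cap E_{\tau,j})=d_{c_\tau(x)}(i,j)$ for all $j$.

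In our notation, the local model theorem of Breuil and Ding reads as follows.

**Theorem 5.1** ([BD, Theorem 1.9 and §6.4]). *After a choice of bases, the point $y=(F_\tau,E_\tau,0,0)_\tau$ lies on $\mathcal M=\prod_\tau\mathcal X_{c_\tau(x)}$. There is a complete noetherian local ring that is formally smooth over both $\widehat{\mathcal O}_{Y,x}$ and $\widehat{\mathcal O}_{\mathcal M,y}$.*

All these local rings are excellent. So each of the properties $R_1$, $S_2$ and Cohen–Macaulay holds for $\mathcal O_{Y,x}$ if and only if it holds for $\mathcal O_{\mathcal M,y}$. In turn, this is so if and only if it holds for every factor $\mathcal X_{c_\tau(x)}$ at the corresponding point.

*Proof of Theorem A.* Part (1) follows from Corollary 2.4.

For (2), apply Lemma 2.2(b) successively at all non-critical steps. Passing to $F_i$ and $V/F_i$ at such a step preserves non-criticality of the other steps. So each factor is smoothly equivalent to a point of $\prod_J\mathcal X_{c_\tau(x)|J}$, where $J$ runs over the $\tau$-segments.

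If $J$ has at most two blocks, this factor is normal and Cohen–Macaulay by Proposition 2.3. If all blocks of $J$ have size one, it is an irreducible component of $\tilde{\mathfrak g}\times_{\mathfrak g}\tilde{\mathfrak g}$. It is then Cohen–Macaulay by [BR, Theorem 2.2.1] and normal by [BHS, Theorem 2.3.6]. ∎

It remains to realize central points on paraboline varieties. We use the companion-point argument of [BHS, §4.2] and [BD].

**Proposition 5.2.** *Let $(c_\tau)_\tau$ be any family of words of type $\underline n$. There exist $C,\bar\rho,\Omega,\mathbf h$ and a generic de Rham point $x\in Y$, with $\rho$ potentially crystalline, such that $c_\tau(x)=c_\tau$ and $(F_\tau,E_\tau,0,0)$ is central for every $\tau$.*

*Proof.* Choose absolutely irreducible Weil representations $\mathtt r_i$ of dimension $n_i$. After twisting by sufficiently ramified characters, their inertial types are pairwise disjoint.

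Put $s_i=n_1+\cdots+n_i$. Give the Deligne–Fontaine module $D_i$ of $\mathtt r_i$ a filtration with jumps $-j$, for $s_{i-1}<j\le s_i$, at every $\tau$. After an unramified twist and an extension of $C$, its Hodge and Newton numbers agree. Since $D_i$ is irreducible, it is weakly admissible.

By [CF], $D=\bigoplus_iD_i$ comes from a potentially crystalline representation $\rho$. Choose a stable lattice with a basis, and let $\bar\rho$ be the reduction. For the flag $F_i=D_1\oplus\cdots\oplus D_i$ we have $F_{\tau,i}=E_{\tau,s_i}$.

Let $\Omega_i$ be the class of $\mathtt r_i$. Let $\mathbf h_{i,\tau}$ consist of the weights of the $E_{\tau,j}/E_{\tau,j-1}$ with $c_{\tau,j}=i$. Put $x=(\rho,(\mathtt r_i,1)_i)$. Its parameter is generic, so it only remains to show that $x\in Y$.

By [Ki], the potentially crystalline deformations with the inertial type and Hodge–Tate weights of $\rho$ form a closed subspace of $\mathfrak X_{\bar\rho}$, which carries a family of filtered modules. Let $Z$ be its closed subspace on which the Weil representation has the same trace as $\bigoplus_i\mathtt r_i$. The inertial types are disjoint, so the flag $F$ extends over $Z$.

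Let $Z_{\le}\supset Z_<$ be the closed subspaces of $Z$ obtained by pulling back the closure of the orbit of position $(c_\tau)_\tau$ and its boundary. By Berger's equivalence between filtered modules and de Rham $(\varphi,\Gamma)$-modules [Be],
$$(Z_\le\smallsetminus Z_<)\times\{(\mathtt r_i,1)_i\}\subset Y^\circ.$$
It therefore suffices to show that $\rho$ lies in the closure of $Z_\le\smallsetminus Z_<$.

Let $\Sigma$ be the closure of the set of Hodge flags in position $(c_\tau)_\tau$ relative to $F$. It is a Schubert variety, and it contains $E$. For an Artinian quotient $A$ of $\widehat{\mathcal O}_{\Sigma,E}$, give $D\otimes_CA$ the tautological filtration. This filtered module is a successive extension of copies of $D$. So it is admissible and defines a deformation of $\rho$ over $A$.

After choosing compatible bases we obtain a local homomorphism
$$\widehat{\mathcal O}_{Z_\le,\rho}\longrightarrow\widehat{\mathcal O}_{\Sigma,E}.$$
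The image of the ideal of $Z_<$ generates the ideal of the boundary of $\Sigma$, which is not nilpotent. So $Z_<$ contains no neighbourhood of $\rho$ in $Z_\le$, as required. ∎

*Proof of Theorem B.* Take the word $c$ of Theorem 4.1, and apply Proposition 5.2 with $c_\tau=c$ for every $\tau$. By Corollary 4.2 the local model fails $S_2$ at $y$. By Theorem 5.1, so does $\mathcal O_{Y,x}$. ∎

## References

[BD] C. Breuil and Y. Ding, *Bernstein eigenvarieties*, arXiv:2109.06696.

[Be] L. Berger, *Équations différentielles $p$-adiques et $(\varphi,N)$-modules filtrés*, Astérisque 319 (2008).

[BHS] C. Breuil, E. Hellmann and B. Schraen, *A local model for the trianguline variety and applications*, Publ. Math. IHÉS 130 (2019).

[BR] R. Bezrukavnikov and S. Riche, *Affine braid group actions on derived categories of Springer resolutions*, Ann. Sci. Éc. Norm. Supér. 45 (2012).

[Br] M. Brion, *On orbit closures of spherical subgroups in flag varieties*, Comment. Math. Helv. 76 (2001), 263–299; arXiv:math/9908094.

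[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000).

[CMQ] A. Conti, M. Moakher and J. Quast, *The trianguline variety for reductive groups*, arXiv:2607.02215.

[GM] M. Goresky and R. MacPherson, *On the spectrum of the equivariant cohomology ring*, Canad. J. Math. 62 (2010).

[He] Y. He, *Companion points and locally analytic socle conjecture for Steinberg case*, arXiv:2401.13242.

[Hu] S. Huang, *Families of paraboline $(\varphi,\Gamma_K)$-modules*, arXiv:2304.06525.

[Ki] M. Kisin, *Potentially semi-stable deformation rings*, J. Amer. Math. Soc. 21 (2008).

[MV] I. Mirković and M. Vybornov, *On quiver varieties and affine Grassmannians of type A*, C. R. Math. Acad. Sci. Paris 336 (2003).

[Q] L. Qian, *The local companion points conjecture*, arXiv:2510.00281.
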